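# THE MIXED PROBLEM OF ELASTOSTATICS: Unbounded displacements in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a homogeneous isotropic elastic body occupying a bounded Lipschitz domain $\Omega\subset\mathbb R^3$. The displacement is prescribed on a part $D$ of the boundary and the traction on the rest. For Laplace's equation with a Lipschitz interface, and for the Lamé system in the plane, this mixed problem is known to be solvable in $L^p$ for all $p>1$ close enough to $1$. We show that the corresponding statement for the three-dimensional Lamé system is false, for every Poisson ratio. For each $\gamma<1/3$ we construct a Lipschitz domain with a Lipschitz interface in which smooth data produce a displacement that blows up at least like $r^{-\gamma}$ along a sequence of points. Under the corkscrew condition on $D$, which suffices in the plane, we construct an example in which the $L^p$ estimate fails for all $1\le p\le\infty$. The domains are cascades of levers whose fulcrums are small Dirichlet windows.

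## 1 Introduction

A solution of a mixed boundary value problem is in general singular where the boundary condition changes type. The $L^p$ mixed problem, raised by Kenig [9], is to control the nontangential maximal function of its gradient by $L^p$ norms of the data in a Lipschitz domain.

For Laplace's equation the problem was solved by Brown [1] when the two parts of the boundary meet at an angle less than $\pi$, and by Lanzani, Capogna and Brown [11] in a class of planar domains. Ott and Brown [13] proved that for every Lipschitz domain with a Lipschitz interface, in any dimension, there is $p_0>1$ such that the problem is solvable for $1<p<p_0$. They asked about the extension to elliptic systems. More general interfaces are treated in [15], and explicit ranges of $p$ in flat domains in [6].

For the Lamé system, the pure displacement and pure traction problems were solved in $L^2$ by Dahlberg, Kenig and Verchota [4]. In three dimensions, Dahlberg and Kenig [3] obtained the gradient estimates for $1<p\le 2$, and the weak maximum principle for the displacement problem. The mixed problem was solved for $p$ near $2$ by Brown and Mitrea [2], under the angle condition. Without that condition it was solved for $1<p<p_0$ by Ott and Brown [14], but only in the plane. Their proof rests on the Hölder continuity of weak solutions, which in two dimensions follows from the integrability of the gradient to a power above $2$. Such higher integrability also holds in three dimensions [8], but there it does not give continuity.

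We show that in three dimensions both the continuity and the solvability for $p$ near $1$ fail. Unbounded solutions of finite energy are known for systems with discontinuous coefficients [5], and for equations of higher order in high dimensions [12]. In our examples the operator is the classical Lamé operator in $\mathbb R^3$.

The problem is formulated as follows. Fix $\mu>0$ and $\lambda>-2\mu/3$, and write
$$\varepsilon(u)=\tfrac12(\nabla u+\nabla u^T),\qquad \sigma(u)=2\mu\,\varepsilon(u)+\lambda(\operatorname{div}u)I .$$
Then $\sigma(u):\varepsilon(u)$ is comparable to $|\varepsilon(u)|^2$. Let $D\subset\partial\Omega$ be closed and let $N=\partial\Omega\setminus D$. The weak solution with data $f\in L^\infty(N)$ and $g\in\operatorname{Lip}(\partial\Omega)$ is the field $u\in H^1(\Omega)$ that equals $g$ on $D$ and satisfies
$$\int_\Omega\sigma(u):\varepsilon(v)=\int_N f\cdot v\quad\text{for all } v\in H^1(\Omega)\text{ with } v=0\text{ on }D. \tag{1.1}$$
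Boundary values are traces, and equalities between them hold almost everywhere.

For $z\in\partial\Omega$, let $(\nabla u)^*(z)$ be the supremum of $|\nabla u(x)|$ over the points $x\in\Omega$ with $|x-z|<2\operatorname{dist}(x,\partial\Omega)$. As in [9], solvability in $L^p$ means that all weak solutions satisfy
$$\|(\nabla u)^*\|_{L^p(\partial\Omega)}\le C\left(\|f\|_{L^p(N)}+\|g\|_{W^{1,p}(\partial\Omega)}\right). \tag{1.2}$$

Let $\Lambda$ be the boundary of $D$ relative to $\partial\Omega$. The interface is *Lipschitz*, as in [13], if near each point of $\Lambda$ there are Cartesian coordinates and Lipschitz functions $\varphi,\psi$ such that
$$\Omega=\{x_3<\varphi(x_1,x_2)\},\qquad D=\partial\Omega\cap\{x_1\ge\psi(x_2)\}.$$
The set $D$ satisfies the weaker *corkscrew condition* of [14] if there is $M$ with the following property: for all $x\in\Lambda$ and $0<r<1$, some $\tilde x\in D$ has $|x-\tilde x|<r$ and $\operatorname{dist}(\tilde x,\Lambda)>r/M$.

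The mechanism of the examples is the lever. A small Dirichlet window on the side of a tall post resists translation, but offers almost no resistance to rotation. When the foot of the post is moved sideways, the top swings much farther in the opposite direction. A small copy of the post, standing on the top, amplifies the motion again. In three dimensions stiffness is proportional to size, so the copy hardly loads the post that carries it.

We obtain two results, each for all admissible $\lambda$ and $\mu$.

**I.** *For every $0<\gamma<1/3$ there are a bounded Lipschitz domain $\Omega\subset\mathbb R^3$, a set $D$ with Lipschitz interface, a point $x_*\in\Lambda$, and $g\in C^\infty(\mathbb R^3)$ vanishing near $x_*$, such that the weak solution with $f=0$ satisfies*
$$\limsup_{x\to x_*}|x-x_*|^{\gamma}\,|u(x)|=\infty. \tag{1.3}$$
*For this $\Omega$ and $D$, the estimate (1.2) fails when*
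$$1\le p\le\frac{2}{2-\gamma}\qquad\text{or}\qquad \frac{2}{1+\gamma}\le p\le\infty. \tag{1.4}$$

**II.** *There are a bounded Lipschitz domain $\Omega\subset\mathbb R^3$ and a set $D$ satisfying the corkscrew condition for which (1.2) fails for every $1\le p\le\infty$.*

By I, the theorem of [13] does not extend to three-dimensional elasticity, and neither does the weak maximum principle of [3] extend to mixed conditions. By II, the hypothesis of the planar theorem [14] gives no exponent at all in space. For Lipschitz interfaces our examples say nothing about $6/5\le p\le3/2$.

## 2 A cascade of levers

We write $x=(x',x_3)$ and $|x'|_\infty=\max(|x_1|,|x_2|)$. Unless stated otherwise, the positive constants $C,c$ and those implied by $O(\cdot)$ depend only on $\lambda$ and $\mu$.

We choose a large constant $K$, then an integer $H$ that is large depending on $K$, and then an integer $L$ that is large depending on both. The integer $m\ge1$ is arbitrary, and none of these choices depends on it. We set
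$$\rho=H^{-7/2},\qquad \eta=m^{-2}L^{-3},\qquad 0<\tau\le L^{-10}. \tag{2.1}$$

The *post* is the slightly tapered column
$$T=\{0<x_3<L,\ |x'|_\infty<1+\tau(1-x_3/L)\}.$$
It contains the prism $\Pi=(-1,1)^2\times(0,L)$, and $|T\setminus\Pi|\le L^{-8}$. We cut it into the blocks $T_j=T\cap\{j<x_3<j+1\}$ for $0\le j\le L-1$. The box $T_{-1}=(-1,1)^2\times(-1,0)$ is its *foot*.

The *window* is the triangle
$$P=\{x_2=1+\tau(1-x_3/L),\ \ |x_3-H|\le x_1-1+\rho\le\rho\}\subset\partial T .$$
It lies within distance $2\rho$ of the point $y=(1,1,H)$.

Divide $[-\frac12,\frac12]^2\times\{L\}$ into $m^2$ equal squares with centers $z_i$, and let $S_ix=z_i+\eta x$. For a word $w=i_1\dots i_k$, put $S_w=S_{i_1}\cdots S_{i_k}$; the empty word gives the identity. The posts $S_wT$, joined along their bases, form the *tree*
$$\mathcal T=\{0<x_3<\varphi_m(x')\}.$$
The function $\varphi_m$ is the sum of the height functions of the posts. Each post stands on the flat top of the preceding one, so the gradients of the summands have disjoint supports. Therefore $\varphi_m$ is Lipschitz with constant $L/\tau$.

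The Dirichlet set $D_{\mathcal T}$ is a subset of the upper surface of $\mathcal T$ with the following two properties.

**(D1)** It contains $P$, and its part on the upper surface of $S_i\mathcal T$ is $S_iD_{\mathcal T}$.

**(D2)** There is a Lipschitz function $\chi:\mathbb R^3\to[0,1]$ that vanishes almost everywhere on $D_{\mathcal T}\setminus\bigcup_wS_wP$ and satisfies $\|1-\chi\|_{H^1(\mathbb R^3)}\le L^{-4}$.

A *solution on the tree* is an $H^1$ field $u$ on the domain obtained by joining $T_{-1}$ to $\mathcal T$, which vanishes on $D_{\mathcal T}$ and satisfies
$$\int_{\mathcal T}\sigma(u):\varepsilon(v)=0 \tag{2.2}$$
for all $v\in H^1(\mathcal T)$ vanishing on $D_{\mathcal T}$ and on $x_3=0$. If $u$ is such a solution, then so is $u\circ S_i$, because test fields on $S_i\mathcal T$ can be extended by zero.

We say that $u$ is *dominated by* the vector $a\ne0$ if
$$|a_3|\le H^{-1/4}|a|,\qquad \|u-a\|^2_{H^1(T_{-1})}+\|\varepsilon(u)\|^2_{L^2(\mathcal T)}\le K^2\rho\,|a|^2. \tag{2.3}$$
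Thus the foot undergoes a nearly horizontal translation, and the energy is of the order of the capacity of the window.

### 2.1 Amplification

In this subsection we prove the following statement, in which $b>0$ does not depend on $L$, $m$ or $\tau$.

**(A)** *If a solution on the tree is dominated by $a$, then for at least half of the indices $i$ the solution $u\circ S_i$ is dominated by a vector $a^i$ with $|a^i|\ge bL|a|$.*

Normalize $|a|=1$, and put
$$s=K\sqrt\rho,\qquad s_{-1}=\|u-a\|_{H^1(T_{-1})},\qquad s_j=\|\varepsilon(u)\|_{L^2(T_j)}\quad(j\ge0).$$
Then $\sum s_j^2\le s^2$.

The blocks are convex, have bounded diameter, and contain balls of a fixed radius. The Korn and trace inequalities therefore hold in them with uniform constants (see [10] for Korn's inequality). Hence there are infinitesimal rigid motions $r_j$, with $r_{-1}=a$, such that
$$\|u-r_j\|_{H^1(T_j)}\le Cs_j. \tag{2.4}$$

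A rigid motion is determined by its values on a square. Taking traces on the common face of $T_{j-1}$ and $T_j$, we see that $r_j-r_{j-1}$ and its gradient are $O(s_{j-1}+s_j)$ on that face. Summation and the Cauchy–Schwarz inequality give
$$|\nabla r_j|\le C\sqrt{j+2}\;s,\qquad |r_j(x)-r_i(x)|\le C\ell^{3/2}s. \tag{2.5}$$
The second bound holds whenever $\ell\ge1$, $0\le j-i\le\ell$ and $\operatorname{dist}(x,T_j)\le\ell$.

The displacement of the top of the post, and a majorant for it, are
$$a^+=r_{L-1}(0,0,L),\qquad Z=|a^+|+Ls.$$
Let $\kappa:\mathbb R^3\to[0,1]$ vanish in $B(y,2\rho)$, equal $1$ outside $B(y,4\rho)$, and satisfy $|\nabla\kappa|\le1/\rho$. The force exerted at the window is
$$F=-\int_T\sigma(u)\nabla\kappa,\qquad |F|\le C\sqrt\rho\,s. \tag{2.6}$$

Three estimates are proved in the appendices. In Appendix A we bound the energy of the top block and of everything above it:
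$$\int_{\mathcal T\cap\{x_3>L-1\}}|\varepsilon(u)|^2\le CL^{-3}\rho\,Z^2. \tag{2.7}$$
In Appendix B we bound the horizontal force from below:
$$|(F_1,F_2)|\ge c\rho. \tag{2.8}$$
In Appendix C we find the deflection of the post:
$$a^+_\alpha=\frac{3LH^2}{8Y}F_\alpha+O\left(Ls+\sqrt\rho\,Z\right)\quad(\alpha=1,2),\qquad |a^+_3|\le1+C\sqrt L\,s. \tag{2.9}$$
Here $Y=\mu(3\lambda+2\mu)/(\lambda+\mu)>0$ is Young's modulus.

Equations (2.8) and (2.9) give $|a^+|\ge cLH^2\rho-CLs$. Since $H^2\rho=H^{1/4}s/K$, for large $H$ we obtain
$$|a^+|\ge2bL\ge Ls,\qquad b=cH^2\rho. \tag{2.10}$$
In particular, $Z\le2|a^+|$.

Put $\tilde u=u-r_{L-1}$. By (2.4), (2.7) and $L^{-3}=m^2\eta$,
$$\|\tilde u\|^2_{H^1(T_{L-1})}+\sum_i\|\varepsilon(u)\|^2_{L^2(S_i\mathcal T)}\le Cm^2\eta\rho\,|a^+|^2. \tag{2.11}$$

Let $R_i$ be the cube of side $1/m$ under the $i$-th square. It contains $S_iT_{-1}$. Split $\tilde u$ into its mean over $R_i$ and a remainder, and apply Hölder's inequality and the $L^6$ Sobolev–Poincaré inequality to the remainder. This gives
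$$\eta^{-2}\int_{S_iT_{-1}}|\tilde u|^2\le C\int_{R_i}|\nabla\tilde u|^2+C\eta m^3\int_{R_i}|\tilde u|^2.$$
The cubes are disjoint and lie in a horizontal layer of thickness $1/m$. The trace inequality on horizontal sections therefore gives
$$\sum_i\int_{R_i}|\tilde u|^2\le Cm^{-1}\|\tilde u\|^2_{H^1(T_{L-1})}.$$
Since $\eta m^2\le1$, these bounds and (2.11) yield, after rescaling,
$$\sum_i\left(\|\tilde u\circ S_i\|^2_{H^1(T_{-1})}+\|\varepsilon(u\circ S_i)\|^2_{L^2(\mathcal T)}\right)\le Cm^2\rho\,|a^+|^2.$$
At least half of the $m^2$ terms are thus at most $2C\rho|a^+|^2$.

Set $a^i=r_{L-1}(z_i)$. By (2.5),
$$|a^i-a^+|\le C\sqrt L\,s,\qquad \|r_{L-1}\circ S_i-a^i\|_{H^1(T_{-1})}\le C\eta\sqrt L\,s.$$
For large $L$, equations (2.9) and (2.10) now give
$$|a^i|\ge\tfrac12|a^+|\ge bL,\qquad |a^i_3|\le H^{-1/4}|a^i|.$$
For the selected indices we also have
$$\|u\circ S_i-a^i\|^2_{H^1(T_{-1})}+\|\varepsilon(u\circ S_i)\|^2_{L^2(\mathcal T)}\le C_1\rho\,|a^i|^2.$$
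The constant $C_1$ depends only on $\lambda$ and $\mu$, and not on $K$. Statement (A) follows by taking $K^2\ge C_1$.

We record two more properties of a solution dominated by $a$.

First, let $\Sigma$ be the lateral face of $T_0$ on which $x_1=-1-\tau(1-x_3/L)$. By (2.4) and (2.5), $\|u-a\|_{H^1(T_0)}\le Cs|a|$, and $s$ is small. Hence
$$\text{the means of }|u|\text{ over }T_0\text{ and over }\Sigma\text{ are at least }|a|/2. \tag{2.12}$$

Second, consider the balls of radius $1/4$ centered at $(0,0,\frac12)$ and at $(0,0,L-\frac12)$. The means of $u$ over them are $a+O(s|a|)$ and $a^++O(\sqrt L\,s|a|)$, so they differ by at least $bL|a|$. Integrating along vertical segments, we find that
$$|\nabla u(x)|\ge b|a|\quad\text{at some point }x\text{ with }B(x,\tfrac14)\subset T. \tag{2.13}$$

### 2.2 Growth of the displacement

We place one or two trees on the slab $\Omega_0=(-6,6)^2\times(-1,0)$. Thus
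$$\Omega=\{|x'|_\infty<6,\ -1<x_3<\varphi(x')\},$$
where $\varphi=\varphi_1$ in Section 2.3, and $\varphi(x')=\varphi_1(x')+\varphi_m(x_1-4,x_2)$ in Section 2.4. In both cases $\Omega$ is a bounded Lipschitz domain.

The Dirichlet set is $D=D_0\cup D_1$. Here $D_1=[-1,1]^2\times\{-1\}$, and $D_0$ lies in the graph of $\varphi$. We shall choose $D_0$ with three properties:

- Conditions (D1) and (D2) hold on each tree.
- The function $\chi$ vanishes almost everywhere on the part of $D_0$ outside the windows, and equals $1$ on $D_1$.
- The faces $S_w\Sigma$ lie in $N$.

Let $g$ be a smooth field that equals $\mathbf e_1$ for $x_3\le-1$ and vanishes for $x_3\ge-\frac12$. Let $u$ be the weak solution with this $g$ and with $f=0$.

To start the iteration, define a cutoff function on a tree by
$$\omega=\min\left\{1,\left(\frac{\min_i|x-z_i|}{2\eta}-1\right)_+\right\}\ \text{ in }T,\qquad \omega=0\ \text{ in every }S_i\mathcal T.$$
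It is Lipschitz, because the base of $S_iT$ lies in $B(z_i,2\eta)$. Inside $T$ it differs from $1$ only in $T_{L-1}$, and
$$\|1-\omega\|^2_{H^1(T)}\le Cm^2\eta=CL^{-3},\qquad \int_{\mathcal T}|\nabla(\kappa\omega)|^2\le C\rho. \tag{2.14}$$

The field equal to $\chi\mathbf e_1$ in $\Omega_0$ and to $\chi\kappa\omega\,\mathbf e_1$ in each tree has the same Dirichlet data as $u$. Since $u$ minimizes the energy, $\|\varepsilon(u)\|^2_{L^2(\Omega)}\le C\rho$. Korn's inequality in $\Omega_0$, with $u=\mathbf e_1$ on $D_1$, gives $\|u-\mathbf e_1\|^2_{H^1(\Omega_0)}\le C\rho$. If $K$ was chosen large enough, $u$ is therefore dominated by $\mathbf e_1$ on each tree.

By (A) and induction, for every $k$ there are at least $n^k$ words $w$ of length $k$, where $n=\lceil m^2/2\rceil$, such that
$$u\circ S_w\ \text{ is dominated by a vector of length at least }(bL)^k. \tag{2.15}$$

We derive two criteria for the failure of (1.2). In the rest of this subsection the constants may depend on $\Omega$ and $p$, but not on $k$.

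**Large exponents.** For each word in (2.15), equation (2.13) gives a point $x\in S_wT$ with
$$|\nabla u(x)|\ge b\,(bL/\eta)^k,\qquad \eta^k/4\le\operatorname{dist}(x,\partial\Omega)\le2\eta^k.$$
The same lower bound then holds for $(\nabla u)^*$ on the surface ball of radius $\eta^k/4$ about a boundary point nearest to $x$. These surface balls have area at least $c\eta^{2k}$. They are disjoint, because the axes of distinct posts of generation $k$ are at least $\eta^{k-1}/(2m)$ apart. Hence
$$\int_{\partial\Omega}\left((\nabla u)^*\right)^p\ge c\left[n\,\eta^{2-p}(bL)^p\right]^k .$$
Letting $k\to\infty$, we conclude that
$$\text{(1.2) fails if }\ n\,\eta^{2-p}(bL)^p>1, \tag{2.16}$$
and it fails for $p=\infty$ as well.

**Small exponents.** Suppose that (1.2) holds. Let $v$ be the weak solution with zero Dirichlet data and traction $f\in L^\infty(N)$. We test its equation with $u-g$, and the equation of $u$ with $v$, to obtain
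$$\int_Nf\cdot(u-g)=-\int_\Omega\sigma(v):\varepsilon(g).$$
The right side is at most
$$C\|\nabla v\|_{L^1(\Omega)}\le C\|(\nabla v)^*\|_{L^1(\partial\Omega)}\le C\|f\|_{L^p(N)}.$$
Therefore $u\in L^{p'}(N)$, where $p'$ is the conjugate exponent.

Consider now the tree with $m=1$, for which $n=1$ and $\eta=L^{-3}$. Write
$$bL=\eta^{-\gamma_L},\qquad \gamma_L=\frac{\log bL}{3\log L}. \tag{2.17}$$
Since $b$ does not depend on $L$, we have $\gamma_L\to1/3$ as $L\to\infty$. By (2.12) and (2.15),
$$\|u\|_{L^{p'}(S_1^k\Sigma)}\ge c\,\eta^{k(2/p'-\gamma_L)}.$$
The right side is unbounded when $2/p'<\gamma_L$. Consequently,
$$\text{(1.2) fails if }\ 1\le p<\frac2{2-\gamma_L}. \tag{2.18}$$

### 2.3 A Lipschitz interface

Take a single tree with $m=1$, and take $L$ so large that $\gamma_L>\gamma$. The posts are coaxial and accumulate at $x_*=(0,0,L/(1-\eta))$.

To make the interface Lipschitz, we continue each window by a very narrow strip in the $x_1$ direction. Put
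$$q=\left(1-\rho,\ 1+\tau(1-H/L)\right),\qquad \psi(x_2)=\inf_{k\ge0}\left(\eta^kq_1+\frac L\tau\,|x_2-\eta^kq_2|\right).$$
The function $\psi$ is Lipschitz and nonnegative, with $\psi(0)=0$. It is piecewise linear with slopes $\pm L/\tau$, and its break points accumulate only at $0$. The set $\{x_1\ge\psi(x_2)\}$ is the union of the sector $V=\{|x_2|\le\tau x_1/L\}$ and its translates $\eta^kq+V$.

Choose $t\in(2,3)$ that is not the value of $\psi$ at a break point, and let
$$D_0=\{(x',\varphi_1(x')):\ \psi(x_2)\le x_1\le t\}.$$
For $x_1<t$ the interface is Lipschitz in the given coordinates. Near $x_1=t$ the surface is flat and $D_0$ is polygonal. The set $D_1$ is a square in a flat face. Thus $D$ has a Lipschitz interface.

The part of $q+V$ with $x_1\le1$ lifts exactly to $P$. For $j<k$, the sector $\eta^jq+V$ lies in $x_1>2\eta^k$ and misses the projection of $S_1^k\mathcal T$. This gives (D1). Since $x_1\ge0$ on $D_0$, the faces $S_1^k\Sigma$ lie in $N$.

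It remains to construct $\chi$. Let $\Omega^0$ be the limiting body at $\tau=0$, obtained by joining $\Omega_0$ and the prisms $S_1^k\Pi$. Let $G$ be the set of points of $\partial\Omega^0\cap\{x_3\ge0,\ x_1\le3\}$ whose projections lie in
$$\{x_2=0,\ x_1\ge0\}\ \cup\ \bigcup_{k\ge0}\{x_2=\eta^k,\ x_1\ge\eta^k\}. \tag{2.19}$$
The set $G$ is compact and independent of $\tau$. It consists of $x_*$ and countably many segments.

The graph of $\varphi_1$ lies within $2\tau$ of $\partial\Omega^0$. The projection of $D_0\setminus\bigcup_kS_1^kP$ lies within $2\tau$ of the closed set (2.19). Hence $D_0\setminus\bigcup_kS_1^kP$ is contained in any given neighborhood of $G$ once $\tau$ is small.

Let $d$ be the distance to a segment or a point, and let $\chi_\delta$ be the function
$$\frac{\log(d/\delta^2)}{\log(1/\delta)}$$
truncated to $[0,1]$. It vanishes for $d\le\delta^2$, equals $1$ for $d\ge\delta$, and satisfies $\|1-\chi_\delta\|_{H^1}\to0$ as $\delta\to0$.

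Choose such a function, with $\delta<1/2$, for each piece of $G$, so that the sum of the norms $\|1-\chi_\delta\|_{H^1}$ is at most $L^{-4}$. Finitely many of the open sets $\{d<\delta^2\}$ cover $G$. Let $\chi$ be the minimum of the corresponding functions, and then fix $\tau$ so small that $\chi$ vanishes on $D_0\setminus\bigcup_kS_1^kP$. All the requirements of Section 2.2 are now met.

By (2.12), (2.15) and (2.17), the block $S_1^kT_0$ contains a point $x$ with
$$|u(x)|\ge\tfrac12\eta^{-k\gamma_L},\qquad |x-x_*|\le2L\eta^k.$$
This proves (1.3). For $m=1$, the condition in (2.16) reads $p>2/(1+\gamma_L)$. Together with (2.18) it gives (1.4), as asserted in I.

### 2.4 Failure for all exponents

Fix $L$ so large that $\gamma_L>1/4$. Then choose $m$ so large that $\eta=m^{-2}L^{-3}$ satisfies
$$\eta^{-1/7}>2L^3. \tag{2.20}$$
We use two trees, one with parameter $1$ and one with parameter $m$, and take $\tau=L^{-10}$. Let $D_0$ be the closure of the union of all their windows.

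On each tree, the points added by the closure are covered, for every $k$, by $m^{2k}$ sets of diameter at most $2L\eta^k$, with that tree's own $m$ and $\eta$. Since $m^2\eta^2<1$, they form a set of zero area. The requirements of Section 2.2 therefore hold with $\chi\equiv1$.

We check the corkscrew condition, which is clear for $D_1$. Let $x\in\Lambda$ lie on one of the trees, and let $0<r<1$.

- If $x$ lies on the edge of a window of generation $k$ and $r\le2L\eta^k$, the required point is found in that triangle.
- Otherwise $x\in S_w\overline{\mathcal T}$ for a word $w$ whose length $j$ satisfies $2L\eta^j<r\le2L\eta^{j-1}$. The centroid of $S_wP$ is then within $r$ of $x$, and its distance from $\Lambda$ is at least $c\rho\eta^j$.

In both cases the constant $M$ is independent of $x$ and $r$.

By (2.18), the first tree makes (1.2) fail for $1\le p\le8/7$. For $8/7\le p<\infty$, the second tree satisfies
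$$n\,\eta^{2-p}(bL)^p\ge\frac{m^2\eta}2\,\eta^{1-p}\ge\frac{\eta^{-1/7}}{2L^3}>1$$
by (2.20). Criterion (2.16) covers these exponents and $p=\infty$, as asserted in II.

## Appendix A. Energy at the top of the post

In the three appendices $u$ is a solution on the tree, dominated by a unit vector $a$, and $\sigma=\sigma(u)$. The function $\zeta_j(x_3)$ vanishes for $x_3\le j$, equals $1$ for $x_3\ge j+1$, and is linear in between.

We prove (2.7) by a discrete form of the energy argument for Saint-Venant's principle (cf. Toupin [16]). Define
$$\xi=\chi\ \text{ in }T,\qquad \xi=\chi\cdot(\kappa\omega)\circ S_i^{-1}\ \text{ in }S_i\mathcal T.$$
This function is Lipschitz, because $\kappa\omega=1$ on the base of $T$. It vanishes almost everywhere on $D_{\mathcal T}\setminus P$. By (D2), (2.14) and scaling,
$$\int_{\mathcal T}|\nabla\xi|^2\le2L^{-8}+Cm^2\eta\rho\le CL^{-3}\rho. \tag{A.1}$$

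Let $J=\lfloor\sqrt L\rfloor$ and $L-J\le j\le L-2$. By (2.5),
$$|r_j|\le|a^+|+CJ\sqrt L\,s+CJ^{3/2}s\le CZ\quad\text{in }\mathcal T\cap\{x_3>j\}.$$
Since $\zeta_j=0$ on $P$, the field $\zeta_j(u-\xi r_j)$ is admissible in (2.2). As $\varepsilon(r_j)=0$, we obtain
$$\int_{\mathcal T}\zeta_j\,\sigma:\varepsilon(u)=\int_{\mathcal T}\zeta_j\,(\sigma\nabla\xi)\cdot r_j-\int_{T_j}(\sigma\nabla\zeta_j)\cdot(u-\chi r_j).$$
By (A.1), the first term on the right is at most
$$CZL^{-3/2}\sqrt\rho\left(\int_{\mathcal T}\zeta_j|\varepsilon(u)|^2\right)^{1/2}.$$
By (2.4) and (D2), the second is at most $Cs_j(s_j+L^{-4}Z)$.

Write $E_j$ for the integral of $|\varepsilon(u)|^2$ over $\mathcal T\cap\{x_3>j\}$, so that $s_j^2=E_j-E_{j+1}$. Young's inequality gives
$$E_{j+1}\le C(E_j-E_{j+1})+CL^{-3}\rho Z^2.$$
Hence $E_{j+1}\le\theta E_j+L^{-3}\rho Z^2$ with $\theta=C/(C+1)<1$. Iteration yields
$$E_{L-1}\le\theta^{J-1}s^2+CL^{-3}\rho Z^2.$$
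Since $s\le Z/L$, and $\theta^{J-1}\le\rho/L$ for large $L$, this is (2.7).

## Appendix B. The force at the window

For $0\le j\le H$, equation (2.5) gives
$$|r_j-a|\le CH^{3/2}s=CKH^{-1/4}\le\tfrac12\quad\text{in }\overline T\cap\{x_3\le H+1\}. \tag{B.1}$$

The upper half of $P$ lies on $\partial T_H$ and has area at least $\rho^2/2$. On it, $u=0$ and $|r_H|\ge\frac12$. The trace embedding $H^1(T_H)\subset L^4(\partial T_H)$ and (2.4) give
$$c\sqrt\rho\le\|u-r_H\|_{L^4(\partial T_H)}\le Cs_H. \tag{B.2}$$

Choose $0\le j\le H-2$ with $s_j^2\le s^2/(H-1)$. The field $\zeta_j(u-\kappa\xi r_j)$ is admissible in (2.2), and $\kappa=1$ in $T_j$. Therefore
$$\int_{\mathcal T}\zeta_j\,\sigma:\varepsilon(u)=\int_{\mathcal T}\zeta_j\,\big(\sigma\nabla(\kappa\xi)\big)\cdot r_j-\int_{T_j}(\sigma\nabla\zeta_j)\cdot(u-\chi r_j). \tag{B.3}$$
The left side is at least $c\rho$ by (B.2). The last integral is $O(s^2/H+sL^{-4})$.

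In the first integral on the right we write
$$\nabla(\kappa\xi)=\nabla\kappa+(\chi-1)\nabla\kappa+\kappa\nabla\xi .$$
The three terms contribute as follows.

- By (2.6) and (B.1), the first gives $-F\cdot a+O(H^{3/2}\sqrt\rho\,s^2)$.
- By (D2), the second gives $O(sL^{-4}/\rho)$.
- By (2.5) and (B.1), $|r_j|\le CL$ throughout $\mathcal T$. So by (A.1) the third gives $O(sL^{-1/2})$.

Since $H^{3/2}\sqrt\rho=H^{-1/4}$, equation (B.3) shows that for large $L$
$$-F\cdot a\ge c\rho-CK^2H^{-1/4}\rho .$$
By (2.3) and (2.6), we also have $|F_3a_3|\le CKH^{-1/4}\rho$. For $H$ large depending on $K$, it follows that $-(F_1a_1+F_2a_2)\ge c\rho$. This proves (2.8).

## Appendix C. Deflection of the post

We first show that the post is in equilibrium, up to small errors, under the single force $F$ applied at $y$. Let $v$ be a Lipschitz field on $T$ that vanishes at $x_3=0$, and write $\|v\|$ for its $W^{1,\infty}(T)$ norm. Decompose
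$$v=\chi\kappa\omega v+(1-\kappa)v+(1-\chi)\kappa v+\chi(1-\omega)v ,$$
which is valid because $\kappa=1$ where $\omega\ne1$. The four terms contribute to $\int_T\sigma:\varepsilon(v)$ as follows.

- The first, extended by zero, is admissible in (2.2) and gives nothing.
- The second gives $F\cdot v(y)+O\big(\rho^{3/2}s\,\|\nabla v\|_{L^\infty(B)}\big)$, where $B=T\cap B(y,4\rho)$.
- The third gives $O(sL^{-4}\rho^{-1}\|v\|)$, by (D2).
- The fourth is supported in $T_{L-1}$. It gives $O(L^{-3}\sqrt\rho\,Z\|v\|)$, by (2.7), (2.14) and (D2).

The integral over $T\setminus\Pi$ is $O(sL^{-4}\|v\|)$. Since $s\le Z/L$, for large $L$ we obtain
$$\int_\Pi\sigma:\varepsilon(v)=F\cdot v(y)+O\left(\rho^{3/2}s\,\|\nabla v\|_{L^\infty(B)}+L^{-3}\sqrt\rho\,Z\,\|v\|\right). \tag{C.1}$$

Fix $\alpha\in\{1,2\}$. We apply (C.1) to two fields from the classical theory of bending (see, e.g., [7]).

The first is the Euler–Bernoulli displacement of a cantilever,
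$$v=h(x_3)\,\mathbf e_\alpha-h'(x_3)\,x_\alpha\mathbf e_3,\qquad h(x_3)=\frac{Lx_3^2}2-\frac{x_3^3}6.$$
Its strain is $-(L-x_3)x_\alpha\,\mathbf e_3\otimes\mathbf e_3$, and
$$v(y)=\tfrac12LH^2\mathbf e_\alpha+O(LH),\qquad \|\nabla v\|_{L^\infty(B)}\le CLH,\qquad \|v\|\le CL^3.$$
Using (2.6) and $H\sqrt\rho\le1$, we get
$$\int_\Pi(L-x_3)\,x_\alpha\sigma_{33}=-\tfrac12LH^2F_\alpha+O\left(Ls+\sqrt\rho\,Z\right). \tag{C.2}$$

The second is the horizontal field
$$v=\min(x_3,1)\,(L-x_3)\left(x_\alpha\,(x',0)-\tfrac12|x'|^2\mathbf e_\alpha\right).$$
It has $\|v\|\le CL$. Its strain differs from $(L-x_3)x_\alpha\operatorname{diag}(1,1,0)$ by $O(L)$ for $x_3<1$ and by $O(1)$ for $x_3>1$. The difference is thus $O(L)$ in $L^2(\Pi)$, and
$$\int_\Pi(L-x_3)\,x_\alpha(\sigma_{11}+\sigma_{22})=O\left(Ls+\sqrt\rho\,Z\right). \tag{C.3}$$

Hooke's law reads $Y\partial_3u_3=\sigma_{33}-\nu(\sigma_{11}+\sigma_{22})$, where $\nu=\lambda/(2\lambda+2\mu)$. Combining (C.2) and (C.3), we find
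$$\int_\Pi(L-x_3)\,x_\alpha\,\partial_3u_3=-\frac{LH^2}{2Y}F_\alpha+O\left(Ls+\sqrt\rho\,Z\right). \tag{C.4}$$

Finally, define the mean displacement and the tilt of a cross section by
$$U(x_3)=\frac14\int_{(-1,1)^2}u\,dx',\qquad \Theta(x_3)=\frac34\int_{(-1,1)^2}x_\alpha u_3\,dx'.$$
For a rigid motion $r$, we have $U_\alpha'=\partial_3r_\alpha=-\partial_\alpha r_3=-\Theta$. Hence (2.4) gives
$$U_\alpha(j+1)-U_\alpha(j)+\int_j^{j+1}\Theta\,dx_3=O(s_j).$$
We sum over $j$ and integrate by parts. Since $\Theta(0)=O(s)$ by (2.3),
$$U_\alpha(L)-U_\alpha(0)=-\frac34\int_\Pi(L-x_3)\,x_\alpha\,\partial_3u_3+O(Ls).$$
Now $U(0)=a+O(s)$ and $U(L)=a^++O(s)$, while $|a|=1\le Ls$ for large $L$. Substituting (C.4) gives the first part of (2.9). The second part follows from
$$|U_3(L)-U_3(0)|=\frac14\left|\int_\Pi\partial_3u_3\right|\le C\sqrt L\,s .$$
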